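\documentclass[aps,twocolumn,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}
\title{Quantum Computation with Polylogarithmically Many Spin Pulses\\ and the Close Hadamard Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum computation with a single spin of dimension $N=2^n$ that is controlled only by rotations and one-axis twisting. We prove that every one- or two-qubit gate on the $n$ binary digits of the spin level can be implemented to error $\epsilon$ with $\poly(n,\log(1/\epsilon))$ pulses, without ancillas or measurements. Earlier bounds are polynomial in $N$. It follows that the close Hadamard problem of Adcock, H\o yer and Sanders can be solved in the spin system model up to the full decoding radius $N/4$, with an optimal number of queries and polylogarithmically many pulses per query. It also follows that pulse sequences of polynomial length decide exactly the problems in BQP.
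\end{abstract}
\maketitle

\section{Introduction}

Quantum information can be stored in the many levels of one system as well as in many two-level systems. Oscillators~\cite{LB99} and spins~\cite{BGS02} are the standard examples. The natural controls of a spin are rotations, which are linear in the spin operators, and squeezing, which is quadratic~\cite{KU93}. These controls act on all levels at once and bear little resemblance to the gates of a quantum circuit.

Adcock, H\o yer and Sanders~\cite{AHS} proposed a spin of dimension $N=2^n$ as a model of computation and asked what it can compute. Their test case was the close Hadamard problem. They showed that a constant number of queries solves it when a Hadamard codeword has fewer than $N/16$ arbitrary errors, or fewer than $N/4$ errors in certain restricted positions. The quality of their squeezed input state is supported by numerical evidence. More importantly, their algorithm takes the Hadamard transform $H^{\otimes n}$ as given. This transform acts on the binary digits of the spin level, and its cost in spin operations is not addressed.

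Later work shows that this cost is at most polynomial in $N$. Rotations and squeezing are universal on the spin, with $O(N)$ pulses for a state and $\poly(N)$ pulses for a unitary~\cite{JMB20,GGT24,OB26}. Rudolph \emph{et al.}~\cite{RMS26} prove a Solovay--Kitaev theorem for linear optics and Kerr gates, which for a spin gives $\poly(N,\log(1/\epsilon))$ pulses. Closest to our setting, Lutz, Trivedi and Cirac~\cite{LTC26} embed an $n$-qubit circuit in the symmetric subspace of $2^n-1$ particles and compile it in time polynomial in $N$, using selective pulses on neighbouring levels. All of these bounds are exponential in $n$. Brenner, Dias and Koenig~\cite{BDK25} do reach polynomial cost in $n$, but in a different model, in which oscillators holding an encoded register are coupled to three external qubits.

Here we reduce the cost of a gate on the spin from $\poly(N)$ to $\poly(\log N)$ pulses. The dependence on the precision is also polylogarithmic. The construction uses all $N$ levels as the register and needs no other system. We apply it to the close Hadamard problem, where we identify the codeword in the presence of any number of errors below $N/4$. The query bounds use standard circuit-model techniques. The new result is that the spin can carry out these algorithms, and all other circuits, efficiently with its own operations.

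The proof has two parts. First, a level and its mirror image form a qubit inside the spin, and we use this qubit to act on exponentially many pairs of neighbouring levels in parallel. Second, we translate levels over exponentially long distances by a short product of polynomial phases. We borrow Grover's fixed-point recursion~\cite{Gro05}, Barrington's commutator construction~\cite{Bar89} in its one-qubit form~\cite{AMP02}, and the Wei--Norman product ansatz~\cite{WN63}.

Section~II defines the problems. Section~III describes the model and states two theorems, which are proved in Sec.~IV. Section~V treats other algorithms, and Sec.~VI contains our conclusions.

\section{Hadamard Codewords and the Close Hadamard Problem}

Let $N=2^n$ with $n\ge2$, and identify the integers $0,\dots,N-1$ with $n$-bit strings. The Hadamard codeword $W_a\in\{0,1\}^N$ has $k$th bit $a\cdot k \bmod 2$. Distinct codewords are at Hamming distance $N/2$. An unknown string $z\in\{0,1\}^N$ is available through queries to the oracle
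\begin{equation}
U_z\ket{k}=(-1)^{z_k}\ket{k}.
\end{equation}

\begin{problem}[restricted]\label{p:res}
For some $a<N/2$, the string $z$ differs from $W_a$ only at positions where $W_{N-1}$ is one. Find $a$.
\end{problem}

\begin{problem}[unrestricted]\label{p:unres}
Let $1/N\le\gamma\le1/4$ be given. For some $a$, the string $z$ is within distance $(1/4-\gamma)N$ of $W_a$. Find $a$.
\end{problem}

These contain the two problems of Ref.~\cite{AHS}, which ask only whether $a=N/2-1$ and in which the unrestricted case has $\gamma=3/16$. The radius cannot be enlarged to $N/4$, because $a$ would no longer be unique.

\section{The Spin System Model}

\subsection{Spin States and Pulses}

Take a spin $s=(N-1)/2$ with levels $\ket{k}$, $0\le k<N$, where
\begin{gather}
S_z\ket{k}=(k-s)\ket{k},\nonumber\\
\bra{k}S_x\ket{k-1}=\tfrac12 b(k),\qquad b(k)=\sqrt{k(N-k)}.
\end{gather}
A \emph{pulse} is a rotation $e^{itS_x}$, $e^{itS_y}$ or $e^{itS_z}$, or a \emph{twist} $e^{itS_z^2}$, with $t$ real. The twist is the one-axis squeezing operator of Ref.~\cite{KU93}. We use it in place of the two-axis operator with which Ref.~\cite{AHS} prepares its input. Up to a global phase we may always take $|t|\le\pi$.

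A run of an algorithm starts in the coherent spin state $\ket0$, applies pulses and queries, and measures $S_z$. An algorithm may make several runs under classical control.

We write $\bar k=N-1-k$ for the mirror image of $k$, and $m(k)=\min(k+1,N-k)$ for its distance from the ends. The operators
\begin{equation}
Z\ket{k}=(-1)^k\ket{k},\qquad X\ket{k}=\ket{\bar k}
\end{equation}
are proportional to $e^{i\pi S_z}$ and $e^{i\pi S_x}$. They anticommute because $N$ is even. Up to a phase, $e^{i\pi Z/4}$ is the diagonal operator $e^{-i\pi k^2/2}$, which is a twist times a rotation. Conjugating by a $\pi/2$ rotation gives $e^{\pm i\pi X/4}$.

\subsection{Pair Gates}

Fix an integer $K\ge n$ that exceeds a sufficiently large absolute constant. An error is \emph{negligible} if its norm is at most $\poly(K)N2^{-K}$.

\begin{definition}
A unitary is \emph{cheap} if, up to a global phase and a negligible error in operator norm, it is a product of $\poly(K)$ pulses that can be listed in classical time $\poly(K)$.
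\end{definition}

Inverses of cheap unitaries are cheap, and so are products of $\poly(K)$ of them. We nest this rule only a bounded number of times. In recursions of logarithmic depth we count the factors.

A set of levels is \emph{easy} if membership is decided from the binary digits of $k$ by a Boolean circuit of fan-in two and depth $O(\log K)$ that can be constructed in time $\poly(K)$. Beame, Cook and Hoover~\cite{BCH86} give such circuits for the sum and the product of $\poly(K)$ integers of $\poly(K)$ bits, and for division with remainder. Intervals and residue classes are therefore easy, as are translates, mirror images and pairwise intersections of easy sets.

\begin{definition}
Let $V\in SU(2)$, and let $E$ and $E+d$ be disjoint sets of levels. The \emph{pair gate} $G(E,d,V)$ applies $V$ to the ordered pair $(\ket{k},\ket{k+d})$ for every $k\in E$ and fixes all other levels.
\end{definition}

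We regard the binary digits of $k$ as $n$ qubits. A gate on digit $i$ is then a pair gate with $d=2^i$. We can now state our results, in which $0<\epsilon<1/2$.

\begin{theorem}\label{t:comp}
Let $U$ be an $n$-qubit circuit of $M$ one- and two-qubit gates. There is a sequence of $M\poly(n,\log(M/\epsilon))$ pulses on the spin of dimension $2^n$ that equals $U$ up to a global phase and an error $\epsilon$ in operator norm. The sequence can be computed classically within a time bound of the same form.
\end{theorem}

\begin{theorem}\label{t:had}
In the spin system model, Problem~\ref{p:res} can be solved with one query and Problem~\ref{p:unres} with $O(\gamma^{-1}\log(1/\epsilon))$ queries. Both algorithms err with probability at most $\epsilon$ and use $\poly(n,\log(1/\epsilon))$ pulses per query.
\end{theorem}

\section{Algorithms for Qubit Gates and the Close Hadamard Problem}

We first prove the two theorems. We then give a matching lower bound on the number of queries and compare with classical algorithms.

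\subsection{Bounding the Number of Pulses and Queries}

The proofs reduce to two claims, one about pulses and one about queries.

\begin{claim}\label{c:pair}
Every pair gate $G(E,d,V)$ with $E$ easy is cheap.
\end{claim}

\begin{claim}\label{c:query}
The query and error bounds of Theorem~\ref{t:had} are attained by runs of circuits on exactly $n$ qubits, with $O(n^2)$ gates per query.
\end{claim}

Claim~\ref{c:pair} takes six lemmas. The first is the operator form of Grover's recursion~\cite{Gro05}.

\begin{lemma}\label{l:amp}
Let $U$ be unitary and let $P,Q$ be projectors. Put $\omega=e^{\pm i\pi/3}$, $R_P=I+(\omega-1)P$ and $F=PU^\dag(I-Q)UP$. Then $U'=UR_PU^\dag R_QU$ satisfies
\begin{align}
QU'P&=QUP(\omega^2+\omega F),\nonumber\\
(I-Q)U'P&=\omega(I-Q)UPF.
\end{align}
In particular, passing from $U$ to $U'$ replaces $F$ by $F^3$.
\end{lemma}

\begin{proof}
We have $PU^\dag R_QUP=\omega(P-F)+F$. Since $\omega-1=\omega^2$ and $\omega^3=-1$, it follows that $U'P=R_QUP+UP(\omega F-I)$. Multiply on the left by $Q$ and by $I-Q$.
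\end{proof}

For a $2\times2$ unitary we can thus cube either $|U_{00}|^2$ or $|U_{10}|^2$, using three copies of $U^{\pm1}$ and two fixed diagonal gates. We apply this first to a level and its mirror image.

\begin{lemma}\label{l:mirror}
Let $E$ be an easy set of levels $k\ge N/2$, and let $V\in SU(2)$. The \emph{mirror gate} that applies $V$ to $(\ket{k},\ket{\bar k})$ for all $k\in E$, and fixes the other levels, is cheap.
\end{lemma}

\begin{proof}
Each mirror pair contains one even level. In this proof we label the pair by that level $k$ and put it first, so that $X$ and $Z$ act on it as Pauli matrices. It suffices to treat easy sets of such labels, since reversing the order of a pair only replaces $V$ by $XVX$. Let $C_E(V)$ be the gate that applies $V$ to the pairs with labels in $E$.

\emph{All pairs.} The pulse $e^{itS_z}$ acts on pair $k$ as $e^{it(k-s)Z}$. Here $k-s=2j+1/2$ with $j$ an integer, so $t=\pi/4$ gives $e^{i\pi Z/8}(iZ)^j$. As a Bloch-sphere rotation this depends only on the parity of $j$. Its rotation angle is $\pi/4$ for even $j$ and $3\pi/4$ for odd $j$.

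Together with $e^{i\pi X/4}$ and $e^{i\pi Z/4}$, this pulse generates a subgroup of $SO(3)\times SO(3)$. The closure of the subgroup projects onto each factor, because the Clifford and $T$ gates are dense. As $SO(3)$ is simple, Goursat's lemma says that the closure is either the whole product or the graph of a continuous automorphism. Such automorphisms are inner and preserve rotation angles, so the closure is the whole product.

For a finite inverse-closed set that densely generates a compact connected semisimple Lie group, the Solovay--Kitaev algorithm approximates any element to $2^{-K}$ by a word of length $\poly(K)$ in time $\poly(K)$~\cite[Theorem 1.2]{Kup23}. We can therefore apply any $A\in SU(2)$ to all pairs, up to phases that may depend on the pair. Every $V\in SU(2)$ is a commutator $ABA^{-1}B^{-1}$, as it is conjugate to some
\[
e^{i\xi Z}=e^{i\xi Z/2}(iX)e^{-i\xi Z/2}(iX)^{-1}.
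\]
The phases cancel in the commutator, so $C_{\rm all}(V)$ is cheap.

\emph{Residue classes.} Let $2\le p\le\poly(K)$. A rotation and the gates just built give $e^{i\pi(k-a)X/p}$ on pair $k$. Its squared diagonal entry is $1$ if $k\equiv a \pmod p$ and at most $1-4/p^2$ otherwise. Apply Lemma~\ref{l:amp} $r$ times, with $r$ least such that $3^r\ge p^2K$. Up to a negligible error, the result $B$ is diagonal if $k\equiv a$ and antidiagonal otherwise. Hence $Be^{i\xi Z/2}B^\dag e^{i\xi Z/2}$ is $e^{i\xi Z}$ if $k\equiv a$ and the identity otherwise. Conjugation gives $C_E(V)$ for this residue class and every $V$.

\emph{Easy sets.} Following Barrington~\cite{Bar89}, for $V=ABA^{-1}B^{-1}$ we use
\begin{align}
C_{E\cap E'}(V)&=C_E(A)C_{E'}(B)C_E(A^{-1})C_{E'}(B^{-1}),\nonumber\\
C_{E^c}(V)&=C_{\rm all}(V)C_E(V^{-1}).
\end{align}
A circuit of depth $r$ whose inputs are residue tests thus costs $O(4^r)$ gates of the two previous kinds. By the Chinese remainder theorem, the binary digits of $k$ are obtained from the residue tests for the first $n$ primes by an iterated sum and a division. Every easy set therefore has such a circuit with $r=O(\log K)$.
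\end{proof}

We next transfer this control from mirror pairs to neighbouring pairs.

\begin{lemma}\label{l:near}
Every pair gate $G(E,1,V)$ with $E$ easy is cheap.
\end{lemma}

\begin{proof}
For $k\ge N/2$, write $\ket0\otimes\ket k$ for $\ket k$ and $\ket1\otimes\ket k$ for $\ket{\bar k}$. Let $\tau_x,\tau_y,\tau_z$ be the Pauli matrices on the first factor. A mirror gate acts on this factor, conditioned on the second.

The pair $(N/2-1,N/2)$ is a mirror pair. Every other neighbouring pair is $(k,k+1)$ or its mirror image, with $N/2\le k\le N-2$. Put $\beta=k+1-N/2\ge1$. Partition these $k$ into $O(Kn^2)$ easy classes, in each of which
\begin{enumerate}
\item[(i)] $k \bmod K$ is constant;
\item[(ii)] $b_0\le b(k+1)\le1.1\,b_0$ for a fixed $b_0$;
\item[(iii)] $\beta\equiv\pm2^\kappa \pmod{2^{\kappa+2}}$, with fixed $\kappa$ and fixed sign.
\end{enumerate}
It suffices to treat one class $C$. On the second factor, let $P$ and $Q$ project onto $C$ and $C\cup(C+1)$. Let $\sigma_x,\sigma_y,\sigma_z$ act as Pauli matrices on each $(\ket k,\ket{k+1})$ with $k\in C$, and as zero elsewhere. Our aim is to exchange the $\tau$ and $\sigma$ qubits.

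\emph{Step 1: isolating the pairs.} Let $U=e^{itS_x}$ with $t=c/b_0$, where $c$ is a small absolute constant. Since $b(k+1+l)^2\le(1+|l|)\,b(k+1)^2$, we have for $k\in C$
\begin{equation}\label{e:taylor}
\frac{\|(tS_x)^j\ket k\|}{j!}\le(1.1c)^j\frac{\sqrt{(j+1)!}}{j!}\le(2c)^j .
\end{equation}
The operator $S_x$ commutes with $\tau_x=X$. In the sector $\tau_x=\pm1$ it is a real tridiagonal matrix $A_\pm$ on the levels $k\ge N/2$. Its off-diagonal entries are $b(k)/2$, and its only nonzero diagonal entry is $\pm N/4$, at $k=N/2$. In either sector, Eq.~(\ref{e:taylor}) and (i) give
\[
QU\ket k=u_k\ket k+v_k\ket{k+1}+O(2^{-K}),
\]
with $u_k=1+O(c^2)$ and $v_k=itb(k+1)/2+O(c^2)$. The remainders together have operator norm $O(\sqrt N2^{-K})$. So the operator $F$ of Lemma~\ref{l:amp} is diagonal up to a negligible error, with diagonal entries $O(c^2)$.

The mirror gates $e^{i\pi\tau_xP/3}$ and $e^{i\pi\tau_xQ/3}$ act as $R_P$ and $R_Q$ in both sectors. Apply Lemma~\ref{l:amp} $r$ times, with $r$ least such that $3^r\ge2K$, and call the result $W$. Then $(I-Q)WP$ is negligible, and
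\[
QWP=QUP\prod_{j<r}\bigl(\omega^2+\omega F^{3^j}\bigr).
\]
Replacing $F$ by its diagonal part changes the product by at most $6^r=\poly(K)$ times a negligible amount. Thus, up to a negligible error, $W\ket k$ is a unit multiple of $u_k\ket k+v_k\ket{k+1}$, simultaneously for all $k\in C$.

Put $\tan\vartheta_k=|v_k/u_k|$. For small $c$ we have $0.45c\le\vartheta_k\le0.6c$. Conjugation by $(-1)^k$ takes $A_+$ to $-A_-$. Hence $v_k/u_k=ie^{\pm i\chi_k}\tan\vartheta_k$ in the two sectors, with the same $\vartheta_k$ and $\chi_k$.

If $k-N/2\ge K$, the first $K$ orders of the Taylor series do not involve the diagonal entry, so $\chi_k=O(2^{-K})$. By (i), at most one $k\in C$ is smaller than this. For that $k$ we compute $\chi_k$ from the series and follow $W$ by the mirror gate $e^{-i\chi_k\tau_x}$ on level $k+1$. Now $W\ket k$ equals $e^{i\vartheta_k\sigma_x}\ket k$ up to a phase. These phases cancel in the cheap unitary
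\begin{equation}\label{e:clean}
W(I-2P)W^\dag(I-2P)=e^{2i\vartheta_k\sigma_x},
\end{equation}
where $I-2P$ is a mirror gate and the equality holds up to a negligible error. The right side is the identity outside the pairs.

\emph{Step 2: removing the dependence on $k$.} The unitary $e^{i\xi\tau_a\sigma_z}$ is a product of two mirror gates, for every $a$ and $\xi$. Conjugating Eq.~(\ref{e:clean}) by $e^{-i\pi\tau_x\sigma_z/4}$ gives $e^{2i\vartheta_k\tau_x\sigma_y}$. Choose an integer $l$ with $0.7\le lc\le0.8$, so that $|2l\vartheta_k-\pi/4|\le0.2$. Then
\[
e^{i\pi\tau_x/4}\,e^{2il\vartheta_k\tau_x\sigma_y}
\]
flips the $\tau$ qubit when $\sigma_y=1$ and leaves it unflipped when $\sigma_y=-1$. In each case the failure probability is $\eta\le0.04$.

Use Lemma~\ref{l:amp} on the $\tau$ qubit to cube first the probability of no flip and then the probability of a flip. This takes nine copies, and in both cases it replaces $\eta$ by at most $27\eta^3$. Since $\sqrt{27}\,\eta<1/4$, after $O(\log K)$ repetitions we have a cheap $B$ that is antidiagonal for $\sigma_y=1$ and diagonal for $\sigma_y=-1$. Hence
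\[
Be^{-i\xi\tau_zQ}B^\dag=e^{i\xi\tau_z\sigma_y}
\]
is cheap. By conjugation, so is $e^{i\xi\tau_a\sigma_y}$ for every $a$.

\emph{Step 3: the exchange.} A twist $e^{it'S_z^2}$ acts only on the second factor, and gives level $k+1$ the phase $2t'\beta$ relative to level $k$. For $t'=\pi/2^{\kappa+2}$ this phase is $\pm\pi/2$, with one sign on all of $C$ by (iii). Conjugation by this twist turns $\sigma_y$ into $\pm\sigma_x$. Therefore
\[
e^{i\pi\tau_x\sigma_x/4}\,e^{i\pi\tau_y\sigma_y/4}\,e^{i\pi\tau_z\sigma_z/4}
\]
is cheap. On each four-dimensional block it exchanges the two qubits, up to a phase. It conjugates a mirror gate on level $k\in C$ into the same gate on $(\ket k,\ket{k+1})$, and a mirror gate on level $k+1$ into the same gate on $(\ket{\bar k},\ket{\bar k-1})$. Lemma~\ref{l:mirror} completes the proof.
\end{proof}

\begin{lemma}\label{l:poly}
Let $f_0,f_1,g$ be real polynomials of degree $\poly(K)$, with efficiently computable coefficients of magnitude at most $2^{\poly(K)}$, and let $g$ be even. Put $f(k)=f_{k\bmod2}(k)$. Then the diagonal unitary $e^{if(k)}$ and the unitary $e^{ig(S_x)(I+Z)/2}$ are cheap.
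\end{lemma}

\begin{proof}
Subtract the mean of $f$ over the levels, which changes only the global phase, and put $F(k)=\sum_{l\le k}f(l)$. Then $F(-1)=F(N-1)=0$. Apply $e^{iF(k)\sigma_z}$ to each $(\ket k,\ket{k+1})$, first for even $k$ and then for odd $k$. Level $k$ receives the phase $F(k)-F(k-1)=f(k)$.

On each parity class $F$ is an explicit polynomial. After its coefficients are rounded to $\poly(K)$ bits, the levels at which $F$ has a given sign and a given binary digit equal to one form an easy set. Each of the two layers is thus a product of $\poly(K)$ gates from Lemma~\ref{l:near}.

In particular $e^{ig(S_z)(I\pm Z)/2}$ is cheap, and a $\pi/2$ rotation gives $e^{ig(S_x)(I+X)/2}$. A fixed word in $e^{i\pi X/4}$ and $e^{i\pi Z/4}$ conjugates $X$ into $Z$. It commutes with $g(S_x)$, because $X$ and $Z$ commute with $S_x^2$.
\end{proof}

We turn to long distances. Put $D=K^2$, and fix an even level $k_0=2j_0$ and an integer $R$ with
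\begin{equation}\label{e:R}
D^4\le R\le m(k_0)/D^6 .
\end{equation}
Label the even levels by $j=k/2$ and regard their span as a subspace of $\ell^2(\mathbb Z)$. Let $\psi$ be the angle conjugate to $j$, so that $e^{i\psi}\ket j=\ket{j+1}$. The next lemma is the main step. Its cost does not grow with $R$, which may be exponential in $n$.

\begin{lemma}\label{l:fast}
Let $h$ be a real trigonometric polynomial of degree at most $25K$ whose coefficients have absolute sum at most $R/D^3$. There is a cheap unitary that fixes the odd levels and agrees with $e^{ih(\psi)}$ on the span of the even levels with $|j-j_0|\le R/4$. Moreover, $e^{ih(\psi)}$ enlarges the support of a state by at most $R/100$ in each direction. Both statements hold up to negligible errors.
\end{lemma}

\begin{proof}
\emph{Step 1: operators with small commutators.} Let $\theta=(j-j_0)/R$. For $\nu=(p,q)\in\mathbb Z^2$ put
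\[
M_\nu=e^{ip\theta/2}e^{iq\psi}e^{ip\theta/2},\qquad|\nu|=\max(|p|,|q|).
\]
These unitaries are linearly independent, with $M_\nu^\dag=M_{-\nu}$ and
\[
M_\nu M_{\nu'}=e^{i(pq'-qp')/2R}M_{\nu+\nu'} .
\]
For a finite sum $A=\sum a_\nu M_\nu$, let $\deg A$ be the largest $|\nu|$ that occurs, and define
\[
\|A\|_w=\sum_\nu|a_\nu|\,2^{|\nu|/K}\ge\|A\| .
\]
Let $\mathcal P$ be the space of sums of degree at most $D$, and let $\Pi$ delete the terms of higher degree. The product rule and $|\sin x|\le|x|$ give the first of the following bounds, and $D/K=K$ gives the second:
\begin{align}
R\,\|[A,B]\|_w&\le2\deg A\,\deg B\,\|A\|_w\|B\|_w,\label{e:comm}\\
\|A-\Pi A\|&\le2^{-K}\|A\|_w.\label{e:trunc}
\end{align}

The space $\mathcal P$ has a Hermitian basis
\[
B_\alpha=\tfrac12\bigl(e^{i\xi}M_\nu+e^{-i\xi}M_\nu^\dag\bigr),\quad 1\le\alpha\le(2D+1)^2.
\]
Here we take one $\nu$ with $q\ge0$ from each pair $\pm\nu$, and $\xi\in\{0,\pi/2\}$, with only $\xi=0$ for $\nu=0$. Put $w_\alpha=2^{|\nu|/K}$, and for a complex vector $y$ put $|y|=\sum w_\alpha|y_\alpha|$. Then
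\begin{equation}\label{e:basis}
\Bigl\|\sum y_\alpha B_\alpha\Bigr\|_w\ge|y|/2 .
\end{equation}

\emph{Step 2: spin Hamiltonians close to the basis.} For each $\alpha$ we construct a Hermitian $E_\alpha$ on the even levels, extended by zero elsewhere, and a Hermitian sum $\tilde E_\alpha=B_\alpha+\Delta_\alpha$, with the following properties.
\begin{enumerate}
\item[(a)] $e^{iRxE_\alpha}$ is cheap for $|x|\le1$, and $\|E_\alpha\|\le N^{O(D)}$.
\item[(b)] $\tilde E_\alpha$ has degree at most $2D$ and changes $j$ by at most $D$, and $\|\Delta_\alpha\|_w\le w_\alpha/10$.
\item[(c)] $E_\alpha-\tilde E_\alpha$ has norm $O(D2^{-K})$ on states supported in $|\theta|\le1/3$.
\end{enumerate}
If $q=0$, let $E_\alpha$ be the Taylor polynomial in $\theta$ of $\cos(p\theta+\xi)$ of degree $8D$, and let $\Delta_\alpha=0$. All three properties are then immediate from Lemma~\ref{l:poly}.

If $q\ge1$, let $T_{2q}$ be the Chebyshev polynomial, and on the even levels put
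\begin{equation}
E_\alpha=e^{i\phi}\,T_{2q}\Bigl(\frac{S_x}{b(k_0)}\Bigr)e^{-i\phi},\quad
\phi=\frac Rq\Bigl(\frac{p\theta^2}2+\xi\theta\Bigr).
\end{equation}
Property (a) again follows from Lemma~\ref{l:poly}. The conjugation multiplies the $(j+l,j)$ entry by
\begin{equation}\label{e:phase}
\exp\Bigl[\frac{il}q\Bigl(p\theta+\frac{pl}{2R}+\xi\Bigr)\Bigr].
\end{equation}
If $b$ were constant, the Chebyshev factor would be $\cos q\psi$ and $E_\alpha$ would equal $B_\alpha$.

To bound the difference, let $Y(\theta)$ be the symmetric matrix with indices $-2q,\dots,2q$ whose nonzero entries are
\[
Y_{r,r-1}=Y_{r-1,r}=\frac{b(k_0+2R\theta+r)}{2b(k_0)},
\]
and let $Y_0$ have entries $1/2$ in the same places. For $|\theta|\le1$, the $(j+l,j)$ entry of $E_\alpha-B_\alpha$ vanishes unless $|l|\le q$. In that case it is the factor (\ref{e:phase}) times the $(2l,0)$ entry of $T_{2q}(Y(\theta))-T_{2q}(Y_0)$. Now
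\[
\frac{b(k_0+x)}{b(k_0)}=\sqrt{\Bigl(1+\frac x{k_0}\Bigr)\Bigl(1-\frac x{N-k_0}\Bigr)} .
\]
By Eq.~(\ref{e:R}), $Y$ is holomorphic on the complex disc $|\theta|\le2$, and $\|Y-Y_0\|=O(D^{-6})$ there.

The matrix $Y_0$ is Hermitian with spectrum in $[-1,1]$. On the contour at distance $D^{-2}$ from this interval, $T_{2q}$ is $O(1)$ and the resolvents of $Y_0$ and $Y$ are $O(D^2)$. Cauchy's formula and the resolvent identity give
\[
\|T_{2q}(Y(\theta))-T_{2q}(Y_0)\|=O(D^{-2}).
\]
Let $p_l$ be an integer nearest to $pl/q$, so that $|p_l|\le|p|$. The $(j+l,j)$ entry of $E_\alpha-B_\alpha$ then has the form $e^{ip_l\theta}a_l(\theta)$, where $a_l$ is holomorphic and $O(D^{-2})$ on $|\theta|\le2$.

The Taylor coefficients of $\arcsin u$ are nonnegative and sum to $\pi/2<2$. Hence those of $a_l(\arcsin u)$ have absolute sum $O(D^{-2})$. Truncate this series at degree $K$ and substitute $u=\sin\theta$. The result is a trigonometric polynomial of degree at most $K$, with absolute coefficient sum $O(D^{-2})$, which is within $2^{-K}$ of $a_l$ for real $|\theta|\le1/2$.

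Replace every $a_l$ by this polynomial, and let $\Delta_\alpha$ be the Hermitian part of the resulting operator. It has degree at most $|\nu|+K$ and at most $2D+1$ diagonals, so $\|\Delta_\alpha\|_w=O(w_\alpha/D)$. This proves (b). Its entries with both indices in $|\theta|\le1/2$ are within $2^{-K}$ of those of $E_\alpha-B_\alpha$. Since $R/3+D\le R/2$, this proves (c).

\emph{Step 3: factoring the target.} Let $\hat h=h(\psi)/R$ and $\rho=1/(100D^2)$. Then $\hat h\in\mathcal P$ and $\|\hat h\|_w\le2^{25}/D^3\le\rho/10$. As in Ref.~\cite{WN63}, we seek real functions $x_\alpha(t)$ for which
\begin{equation}\label{e:V}
V(t)=e^{iRx_1(t)\tilde E_1}\,e^{iRx_2(t)\tilde E_2}\cdots
\end{equation}
approximates $e^{itR\hat h}$.

Define $L_\alpha A=\Pi\bigl(iR[\tilde E_\alpha,A]\bigr)$ on $\mathcal P$. By Eq.~(\ref{e:comm}) and (b), its norm with respect to $\|\cdot\|_w$ is at most $5D^2w_\alpha$. Put
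\[
\Phi_x(y)=\sum_\alpha y_\alpha\,e^{x_1L_1}\cdots e^{x_{\alpha-1}L_{\alpha-1}}\,\Pi\tilde E_\alpha .
\]
For complex $x$ with $|x|\le\rho$, each product of exponentials is within $e^{1/20}-1<0.06$ of the identity. With (b) this gives
\[
\Bigl\|\Phi_x(y)-\sum y_\alpha B_\alpha\Bigr\|_w\le|y|/4 .
\]
By Eq.~(\ref{e:basis}), $\Phi_x$ is a bijection onto $\mathcal P$ whose inverse has norm at most $4$. The equation
\begin{equation}\label{e:ode}
\dot x=\Phi_x^{-1}(\hat h),\qquad x(0)=0,
\end{equation}
thus has a holomorphic right side of size at most $0.4\rho$. Its solution is holomorphic for $|t|<5/2$ and satisfies $|x(t)|\le\rho$. It is real for real $t$, because each $L_\alpha$ preserves Hermiticity.

Let $\mathcal A_\alpha$ be conjugation by $e^{iRx_\alpha\tilde E_\alpha}$, which preserves the operator norm. Differentiating Eq.~(\ref{e:V}) gives
\[
\dot VV^\dag=iR\sum_\alpha\dot x_\alpha\,\mathcal A_1\cdots\mathcal A_{\alpha-1}\tilde E_\alpha .
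\]
For $A\in\mathcal P$, Duhamel's formula and Eqs.~(\ref{e:comm}) and (\ref{e:trunc}) give
\[
\|\mathcal A_\alpha A-e^{x_\alpha L_\alpha}A\|\le6D^2w_\alpha|x_\alpha|\,2^{-K}\|A\|_w .
\]
In the sum, replace $\tilde E_\alpha$ by $\Pi\tilde E_\alpha$. Then replace each conjugation by the corresponding exponential, starting with the innermost. The total error is $O(2^{-K}|\dot x|)$, and the sum becomes $\Phi_x(\dot x)=\hat h$. Integrating from $0$ to $1$,
\begin{equation}\label{e:Vh}
\|V(1)-e^{ih(\psi)}\|=O(R2^{-K}),
\end{equation}
which is negligible.

The vector $x(1)$ can be computed in time $\poly(K)$. Its Taylor series converges geometrically, and the coefficients follow recursively from Eq.~(\ref{e:ode}) by power-series arithmetic on matrices of size $\poly(K)$, with $\poly(K)$ bits of precision.

\emph{Step 4: returning to the spin.} The product $V(1)$ is the evolution under a piecewise constant Hamiltonian that changes $j$ by at most $D$. The time integral of its norm is at most $1.1R\rho\le R/(90D^2)$. At every intermediate time, the terms of the Dyson series of order up to $R/(100D)$ move $j$ by at most $R/100$. The remaining terms have total norm at most $2^{-R/(100D)}$. With Eq.~(\ref{e:Vh}), this proves the statement about supports.

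In particular, a state that starts in $|\theta|\le1/4$ remains in $|\theta|\le1/3$, apart from a component of norm at most $2^{-D^3/100}$. Now replace every $\tilde E_\alpha$ in $V(1)$ by $E_\alpha$. By (a) the new product is cheap. By Duhamel's formula, (a) and (c), its action on such a state differs from that of $V(1)$ by at most
\[
R\bigl(O(D2^{-K})+N^{O(D)}2^{-D^3/100}\bigr).
\]
This is negligible, because $N^{O(D)}=2^{O(K^3)}$ and $D^3=K^6$.
\end{proof}

A translation $e^{iL\psi}$ is not covered by Lemma~\ref{l:fast}, since $L\psi$ is not periodic. We avoid this obstruction by moving the even and odd levels in opposite directions.

\begin{lemma}\label{l:shift}
Assume Eq.~(\ref{e:R}), and let $L$ be an integer with $|L|\le R/D^4$. There is a cheap unitary that acts on the span of the levels $|k-k_0|\le R/5$ as
\[
\ket k\mapsto\ket{k+2L(-1)^k}.
\]
\end{lemma}

\begin{proof}
Let $j=\lfloor k/2\rfloor$, and let $\sigma_a$ now act on the lowest binary digit of $k$. The target is $e^{iL\psi\sigma_z}$. Applying $i\sigma_x$ to all pairs $(2j,2j+1)$ and then the same matrix to all pairs $(2j+1,2j+2)$ gives the case $L=1$, up to a sign. We may therefore assume that $8$ divides $L$.

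For $h$ as in Lemma~\ref{l:fast}, two uses of that lemma and gates on the lowest digit give $e^{ih(\psi)\sigma_a}$ for any $a$. Consider the polynomial
\[
\mu(x)=\sum_{r>4K}\binom{8K+1}{r}x^r(1-x)^{8K+1-r}.
\]
It maps $[0,1]$ to itself and satisfies $\mu(x)+\mu(1-x)=1$. By Hoeffding's inequality, $\mu(x)\le2^{-K}$ for $0\le x\le1/4$. Define
\begin{gather*}
v(\psi)=\mu(\sin^2\psi),\qquad c(\psi)=\mu\bigl(\tfrac{1-\sin\psi}2\bigr),\\
F(\psi)=\int_0^\psi v,\qquad h(\psi)=\int_0^\psi v\,(1-2c).
\end{gather*}
The last integrand changes sign under $\psi\mapsto\psi+\pi$. So $h$ is a trigonometric polynomial, of degree at most $25K$ and with $|h|\le\pi$. The coefficients of $h$ and $c$ have absolute sum $O(K)$, so $Lh$ and $\pi c/2$ satisfy the hypothesis of Lemma~\ref{l:fast}. Since $v$ is even and $v(\psi+\pi/2)=1-v(\psi)$, we also have
\begin{equation}\label{e:F}
F(\pi)=\tfrac\pi2,\qquad F(\psi)+F(\psi+\tfrac\pi2)=\psi+\tfrac\pi4 .
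\end{equation}

We show that, up to a negligible error,
\begin{equation}\label{e:wind}
e^{i\pi c\sigma_x/2}\,e^{iLh\sigma_z}\,e^{-i\pi c\sigma_x/2}=e^{iLF\sigma_z}.
\end{equation}
The following statements hold to within $O(2^{-K})$. Where $|\sin\psi|\le1/2$ we have $v=0$. Where $\sin\psi\ge1/2$ we have $c=0$, and where $\sin\psi\le-1/2$ we have $c=1$. Hence $h=F$ on $[0,\pi]$ and $h=\pi-F$ on $[\pi,2\pi]$.

Where $c=0$, Eq.~(\ref{e:wind}) is immediate. Where $c=1$, the conjugation reverses $\sigma_z$ and $e^{-iL\pi\sigma_z}=I$, so it holds again. Where $|\sin\psi|\le1/2$, both $h$ and $F$ are multiples of $\pi/2$, and both sides are the identity.

Multiply Eq.~(\ref{e:wind}) by the same identity with $\psi+\pi/2$ in place of $\psi$. By Eq.~(\ref{e:F}) the product is $e^{iL\psi\sigma_z}$. We have used Lemma~\ref{l:fast} twelve times. The state stays in $|j-j_0|\le R/10+12R/100+8\le R/4$, so every use is valid.
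\end{proof}

Lemma~\ref{l:shift} says nothing about levels far from $k_0$. We use it only in conjugations, where its action on those levels cancels.

\medskip\noindent\textbf{Proof of Claim~\ref{c:pair}:}
We may take $d>0$. If $E$, $E+d$ and $E+d+d'$ are pairwise disjoint, then
\begin{equation}\label{e:chain}
G(E,d+d',V)=J\,G(E,d,V)\,J^\dag,
\end{equation}
where $J=G(E+d,d',-i\sigma_y)$. Put $\ell(k)=\lceil m(k)/D^{11}\rceil$.

\emph{One hop.} Suppose first that $E\subseteq[k,k+\ell(k))$ and $d\le2\ell(k)$ for some level $k$. If $\ell(k)=1$, Lemma~\ref{l:near} and Eq.~(\ref{e:chain}) suffice. Otherwise let $k_0=2\lfloor k/2\rfloor$ and $R=\lfloor m(k_0)/D^6\rfloor$. Then Eq.~(\ref{e:R}) holds and $4\ell(k)\le R/D^4$. By splitting $E$ we may assume that its elements have the same parity.

For odd $d$, the unitary $C$ of Lemma~\ref{l:shift} moves $E$ and $E+d$ in opposite directions and changes their separation by $\pm4L$. Choose $L$ so that they are moved to sets $E'$ and $E'\pm1$. The operator $G(E',\pm1,V)-I$ is supported on these two sets, and the action of $C^\dag$ on their span is known. Hence
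\[
G(E,d,V)=C^\dag\,G(E',\pm1,V)\,C
\]
on the whole Hilbert space, up to a negligible error. This is cheap by Lemma~\ref{l:near}. For even $d$, use Eq.~(\ref{e:chain}) with the odd distances $1$ and $d-1$.

\emph{The general case.} For $0\le k<N-d$ put
\[
\lambda(k)=\Bigl\lceil\frac{\min(k+1,N-k-d)}{D^{11}}\Bigr\rceil ,
\]
so that $\ell(k')\ge\lambda(k)$ whenever $k\le k'\le k+d$. Starting from $0$, cover $[0,N-d)$ by consecutive intervals $[k,k+\lambda(k))$. Each step either multiplies $k+1$ by at least $1+D^{-11}$ or multiplies $N-k-d$ by at most $1-D^{-11}$. There are thus $O(nD^{11})$ intervals, and it suffices to treat the part of $E$ in one of them.

Set $d_0=0$. As long as $d-d_r>2\ell(k+d_r)$, set $d_{r+1}=d_r+\ell(k+d_r)$. Otherwise set $d_{r+1}=d$ and stop. By the same count there are $O(nD^{11})$ hops, each of the kind treated above. If there is only one, we are done. Otherwise every hop has length at least $\lambda(k)$, so the sets $E+d_r$ are pairwise disjoint. Repeated use of Eq.~(\ref{e:chain}) then writes $G(E,d,V)$ as a product of $O(nD^{11})$ cheap gates. \hfill$\square$

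\medskip\noindent\textbf{Proof of Claim~\ref{c:query}:}
Let $A=H^{\otimes n}U_zH^{\otimes n}$ be the Bernstein--Vazirani circuit~\cite{BV97}.

For Problem~\ref{p:res} we use the error cancellation found in Ref.~\cite{AHS}. Prepare $(\ket{N/2-1}+\ket{N/2})/\sqrt2$ with $O(n)$ gates. Its Hadamard transform vanishes on strings of odd weight, which are the positions where errors may occur. So $A$ maps it to
\[
\bigl(\ket{a\oplus(N/2-1)}+\ket{a\oplus N/2}\bigr)/\sqrt2 .
\]
Since $a<N/2$, either measurement outcome determines $a$.

For Problem~\ref{p:unres}, the amplitude $\bra yA\ket0$ equals $1-2\operatorname{dist}(z,W_y)/N$. Its modulus is at least $1/2+2\gamma$ for $y=a$ and at most $1/2-2\gamma$ otherwise. Measure $A\ket0$ in $O(\log(1/\epsilon))$ runs, and keep the outcomes that occur with frequency at least $1/8$. There are at most eight, and $a$ is among them except with probability $\epsilon/2$.

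We test each candidate $y$ at increasing scales, in the manner of Ref.~\cite{AR20}. Write $|\bra yA\ket0|=\sin(\pi/6+u)$ with $-\pi/6\le u\le\pi/3$. Then $u\ge2\gamma$ if $y=a$, and $u\le-2\gamma$ otherwise. Amplitude amplification~\cite{BHMT02} with $7^r$ queries gives the outcome $y$ with probability $\sin^2(\pi/6+7^ru)$, because $7^r\equiv1\pmod 6$. Its reflections about basis states take $O(n^2)$ gates and no ancillas~\cite{BBC95}.

Suppose that $7^ru\in[-\pi/6,\pi/3]$, as is true for $r=0$. Then $O(\log(1/\eta))$ runs estimate $7^ru$ to within $1/100$, with failure probability $\eta$. If the estimate exceeds $1/100$ in modulus, its sign is that of $u$ and we stop. Otherwise $|7^{r+1}u|\le0.14$ and we go on to stage $r+1$. The test stops by the first stage $r_*$ with $7^{r_*}\gamma>1/100$.

Take $\eta=2^{r-r_*}\epsilon/32$ at stage $r$. All tests together then fail with probability at most $\epsilon/2$. The number of queries is
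\[
O\Bigl(\sum_{r\le r_*}7^r\bigl(\log\tfrac1\epsilon+r_*-r\bigr)\Bigr)=O\bigl(\gamma^{-1}\log\tfrac1\epsilon\bigr),
\]
as required. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem~\ref{t:comp}:}
A gate $V\in SU(2)$ on digit $i$ is $G(E,2^i,V)$ with $E=\{k:k_i=0\}$. The same gate controlled by digit $j$ has $E=\{k:k_i=0,\ k_j=1\}$. Both sets are easy, so both gates are cheap by Claim~\ref{c:pair}. Up to a global phase, every two-qubit gate is a product of a bounded number of such gates~\cite{BBC95}. A suitable $K=O(n+\log(M/\epsilon))$ makes the error per gate at most $\epsilon/M$. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem~\ref{t:had}:}
Take the algorithms of Claim~\ref{c:query} with error probability $\epsilon/2$. They make $T=O(N\log(1/\epsilon))$ queries, since $\gamma\ge1/N$. Compile the circuits before, between and after the queries by Theorem~\ref{t:comp}, each to within a small constant times $\epsilon/T$. \hfill$\square$

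\subsection{Lower Bounds and Classical Algorithms}

The query bound for Problem~\ref{p:unres} is optimal. The proof uses the polynomial method~\cite{BBCMW01}, as in the lower bound for approximate counting~\cite{NW99}.

\begin{claim}
Let $\gamma\le1/16$, $\epsilon\le1/32$ and $N\ge\gamma^{-2}\ln(1/\epsilon)$. Every quantum algorithm for Problem~\ref{p:unres} with error probability $\epsilon$ makes $\Omega(\gamma^{-1}\log(1/\epsilon))$ queries.
\end{claim}

\begin{proof}
At each of the $N/2$ positions where $W_1$ is one, set $z_k=1$ independently with probability $(1+x)/2$. Set the other bits to zero. The probability $p(x)$ that a $T$-query algorithm answers $a=1$ is a polynomial of degree at most $2T$, with values in $[0,1]$ on $[-1,1]$. Put $g=8\gamma$. By Hoeffding's inequality, $p(x)\le2\epsilon$ for $x\le-g$ and $p(x)\ge1-2\epsilon$ for $x\ge g$.

Let $f=p(1-p)$. Then $f(x)+f(-x)$ is a polynomial in $x^2$ of degree at most $2T$. It lies in $[0,4\epsilon]$ for $g^2\le x^2\le1$, and it is at least $1/4$ at a point with $|x|<g$ where $p=1/2$. The extremal growth property of Chebyshev polynomials gives
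\[
\frac14\le4\epsilon\,T_{2T}\Bigl(\frac{1+g^2}{1-g^2}\Bigr)\le4\epsilon\Bigl(\frac{1+g}{1-g}\Bigr)^{2T},
\]
and the claim follows.
\end{proof}

A classical algorithm needs $\Omega(n)$ queries to find $a$, because a query returns one bit. This is the counting argument of Ref.~\cite{AHS}. The bound is stated there for the decision problems as well, but for randomized algorithms it does not apply to them. Comparing $z$ with $W_{N/2-1}$ at $O(\log(1/\epsilon))$ random positions, of even weight in the restricted case, already decides those problems. The separation from classical algorithms thus concerns the identification problems solved in Theorem~\ref{t:had}.

\section{Other Algorithms}

Theorem~\ref{t:comp} applies to any circuit. In particular, the discrete Fourier transform in the alternative algorithm of Ref.~\cite{AHS} takes $\poly(n,\log(1/\epsilon))$ pulses, since it has a circuit of size $O(n^2)$ without ancillas.

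The theorem also determines the computational power of the model. Iyer, Jain, Jordan and Somma~\cite{IJJS26} prove that a rotation of an $N$-dimensional spin can be implemented to error $\epsilon$ by a qubit circuit, with ancillas, of size $\poly(\log N,\log(1/\epsilon))$. A twist is a quadratic phase and takes $O(n^2)$ gates. Theorem~\ref{t:comp} is the converse simulation.

\begin{corollary}
Let a classical polynomial-time algorithm choose a polynomially bounded $n$ and a pulse sequence for the spin of dimension $2^n$. Let the answer be one binary digit of the measured level. The problems decided with bounded error in this way are exactly those in BQP.
\end{corollary}

Applying Theorem~\ref{t:comp} to a layer of bit flips gives a result on state preparation.

\begin{corollary}
Every Dicke state of $2^n-1$ spin-$1/2$ particles can be prepared from a coherent spin state to error $\epsilon$ with $\poly(n,\log(1/\epsilon))$ collective rotations and twists.
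\end{corollary}

The collective-control protocols with proven polylogarithmic length that we know of use intermediate measurements~\cite{WT21,YMW24}.

Finally, a spin of dimension $N$ is equivalent to two optical modes that share $N-1$ photons. Rotations are then linear optics, and a twist is a Kerr gate followed by a phase shift. On this subspace, and for unitaries given by $n$-qubit circuits of polynomial size, Theorem~\ref{t:comp} replaces the polynomial dependence on photon number in Ref.~\cite{RMS26} by a polylogarithmic one.

\section{Conclusions}

We have shown that rotations and one-axis twisting on a spin of dimension $2^n$ simulate $n$-qubit circuits with polynomial overhead and with no additional levels. The close Hadamard problem can therefore be solved by spin operations alone, at every radius below $N/4$, with polylogarithmically many pulses per query. The spin system model with polynomially many pulses has the same power as the circuit model.

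These results count pulses and do not describe a scalable device. The spin corresponds to $N-1$ particles, and a twist through an angle of order one counts as a single step. The angles are specified to $O(n+\log(M/\epsilon))$ bits. The degree of the polynomial in Theorem~\ref{t:comp} is large, and we have not tried to reduce it. The smallest possible degree remains open, as does the question of whether two-axis countertwisting can replace one-axis twisting.

\end{document}
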